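# Unconditionally stable loosely coupled schemes of arbitrary order for incompressible fluid–structure interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Stokes fluid coupled to a thick elastic solid. For every $p$ we construct a partitioned scheme that uses one fluid solve and one solid solve per time step. It is stable for all time steps $\tau$, mesh sizes $h$ and physical parameters, and its energy-norm error is $O(\tau^p+h^r)$ for finite elements of degree $r$. The best previous mesh-uniform error bounds for loosely coupled schemes for this problem are of first order in time. The Robin operator of the scheme has range $O(h+c\tau)$, where $c$ is the elastic wave speed. A second scheme has a stencil of fixed size and satisfies the same estimates below a mesh-independent time-step threshold.

## 1. Introduction

A *loosely coupled* scheme solves the fluid and the solid separately, without coupling iterations. For an incompressible fluid and a thick solid, the added-mass effect makes such schemes hard to stabilize. We address the following question.

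> Can a loosely coupled scheme for this problem be unconditionally stable and of second or higher order in time, uniformly in the mesh size?

### Previous results

The known unconditional error bounds are at most of first order.

| Reference | Temporal error |
|---|---|
| Burman, Durst, Fernández, Guzmán [2] | $\tau^{1/2}$ |
| Burman, Durst, Fernández, Guzmán, Ruz [3] | $\tau\sqrt{1+\log(1/\tau)}$ |
| Guo, Richter [4]; He, Wick, Yue, Zheng [5] | $\tau$ |
| This paper | $\tau^p$ for any $p$ |

The existing second-order results do not answer the question.

- The method of [6] uses subiterations.
- The stability analysis in [7] is a normal-mode analysis of model problems.
- The correction method of [8] names higher-order fluid–structure coupling as its ultimate goal. Its analysis is semidiscrete, treats two parabolic equations, and rests on an assumption verified for a special geometry.
- For the different Stokes–Biot system, second-order convergence is proved under CFL conditions in [9, 10]. Unconditional stability of a BDF2 scheme is proved in [11], where the order is checked numerically.

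### What is new

Theorems 1 and 2 answer the question affirmatively for every order, on Lipschitz polyhedral domains. The stability constant is independent of the final time and of all physical parameters. For $p=2$, a step consists of one BDF2 Stokes solve and one BDF2 elasticity solve. For higher orders, each of the two solves is one Radau IIA step.

The starting point is the lifting-residual argument of Burman, Durst, Fernández and Guzmán [1]. They extend an interface function with a cut-off, rewrite the interface traction as a bulk residual, and sum by parts in time. In this way they bound a consistency error.

We use these steps to obtain *stability*. A cut-off lifting splits the solid traction into a local part and a small remainder. We extrapolate the remainder to order $2p$, twice the target order. Half of the resulting differences can then be moved onto the test function, and both halves are controlled by the numerical dissipation of the time integrator. Consequently, the remainder need only be smaller than a fixed constant. It need not tend to zero.

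Several other ideas are borrowed. The decay argument in Section 3 follows Målqvist and Peterseim [12]. Localized implicit steps appear in [13, 14, 15]. Incomplete iteration from an extrapolated guess was analysed for parabolic problems in [16]. Treating only the solid inertia implicitly, as in our second scheme, follows [17].

## 2. The schemes and the main results

### 2.1 The problem

Let $\Omega_f,\Omega_s\subset\mathbb R^d$, $d=2,3$, be disjoint bounded Lipschitz polytopal domains with interface $\Sigma$. Let $\Gamma_f,\Gamma_s$ be the Dirichlet parts of their outer boundaries, with $|\Gamma_s|>0$. These three sets are closed unions of faces. The rest of the boundary is traction free.

Let $\mathcal V$ consist of the vector fields that are $H^1$ on each subdomain, have matching traces on $\Sigma$, and vanish on $\Gamma_f\cup\Gamma_s$. With $\mathsf e$ the symmetric gradient, put
$$m_i(U,V)=\rho_i(U,V)_{\Omega_i},\qquad m=m_f+m_s,$$
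$$a(U,V)=2\mu(\mathsf eU,\mathsf eV)_{\Omega_f},\qquad k(\eta,\xi)=(\mathbb C\,\mathsf e\eta,\mathsf e\xi)_{\Omega_s}.$$
The constants $\rho_f,\rho_s,\mu$ are positive. The tensor $\mathbb C$ is symmetric and uniformly positive definite, and $\mathbb Ce:e\le\rho_sc^2|e|^2$.

The velocity $U\in\mathcal V$, displacement $\eta$ (zero on $\Gamma_s$) and pressure $\pi$ satisfy
$$m(U_t-f,V)+a(U,V)+k(\eta,V)=(\pi,\operatorname{div}V)_{\Omega_f}\qquad\forall V\in\mathcal V,\tag{1}$$
together with $\operatorname{div}U=0$ in $\Omega_f$ and $\eta_t=U$ in $\Omega_s$. For $X=(U,\eta)$, the energy norm is given by
$$\|X\|^2=m(U,U)+k(\eta,\eta).$$

Take a fitted, shape-regular simplicial mesh with maximal diameter $h$. Let $S_h$ be the continuous piecewise $\mathbb P_r$ fields on $\Omega_s$ vanishing on $\Gamma_s$, and let $S_h^0$ be those that also vanish on $\Sigma$. Take a conforming fluid velocity space with the same traces on $\Sigma$ as $S_h$, and a pressure space $Q_h$. Gluing the two velocity spaces gives $V_h\subset\mathcal V$. Set
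$$N_h=\{V\in V_h:(q,\operatorname{div}V)_{\Omega_f}=0\ \ \forall q\in Q_h\},\qquad H=N_h\times S_h.$$
We write $u,v$ for the fluid parts of $U,V$, and also for their traces on $\Sigma$.

### 2.2 Time discretization

The unknown at step $n$ is a vector of $\sigma$ stage values. The discrete derivative and the backward difference are
$$Dx^n=\tau^{-1}(G_0x^n+G_1x^{n-1}+G_2x^{n-2}),\qquad \delta x^n=x^n-x^{n-1}.$$
We allow two choices.

* **BDF2.** Here $p=2$, $\sigma=1$, $\nu_1=1$ and $(G_0,G_1,G_2)=(\frac32,-2,\frac12)$.
* **Radau IIA** with $\sigma=p\ge1$ stages, Butcher matrix $A$ and nodes $\nu_i$. Here $G_0=A^{-1}$, $G_1=-A^{-1}\mathbf 1e_\sigma^T$ and $G_2=0$.

Stage $i$ of step $n\ge-2p-2$ corresponds to the time $t_i^n=(n+2p+2+\nu_i)\tau$. Negative indices are starting values. In both cases, $D$ is exact on polynomials of degree $p$.

The spectrum of $G_0$ lies in the open right half-plane (see Section 5). By Lyapunov's theorem, there is a symmetric positive definite $P$ with $PG_0+G_0^TP>0$. For BDF2 take $P=1$. We extend all forms and norms to stage vectors using $P$; for example, $m(U,V)=\sum_{ij}P_{ij}m(U_i,V_j)$. Both $G_0$ and $G_0^{-1}$ are then coercive.

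For $\theta\in\{0,\tau\}$ and $x,y\in S_h^\sigma$, define
$$b_\theta(x,y)=m_s(G_0x,y)+\theta^2k(G_0^{-1}x,y),\qquad |x|_\theta^2=m_s(x,x)+\theta^2k(x,x).$$
On each element, $b_\theta$ is bounded and coercive with respect to $|\cdot|_\theta$. The constants depend only on the time integrator.

### 2.3 The cut-off lifting

Fix an integer $M\ge2$ and put $\ell=h+c\theta$. For $j\in\mathbb Z^d$, let $d_j(x)=|x/\ell-j|_\infty$. Let $\psi_j$ be the multilinear hat functions of the grid $\ell\mathbb Z^d$. Thus $\sum_j\psi_j=1$, and $\psi_j=0$ where $d_j\ge1$. Let $S_j\subset(S_h^0)^\sigma$ consist of the functions that vanish at all nodes with $d_j\ge M$.

Given a discrete trace $v$, let $e_j\in S_h^\sigma$ be the unique function such that

* $e_j=\psi_jv$ at the nodes on $\Sigma$;
* $e_j=0$ at all nodes with $d_j\ge M$;
* $b_\theta(y,e_j)=0$ for all $y\in S_j$.

Define
$$E_\theta v=\sum_je_j .$$
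This function has trace $v$. The operator $E_\theta$ is computed once, from independent local solid problems. The lifting of a nodal basis function is supported within distance $(M+2)\ell$ of its node, in the maximum norm.

### 2.4 The schemes

Let $f^n=(f(t_i^n))_i$. The solid residual is
$$\mathcal R^n(z)=m_s(DU^n-f^n,z)+k(\eta^n,z),$$
and the solid equations are
$$D\eta^n=U^n+g^n\ \text{ in }\Omega_s,\qquad \mathcal R^n(z)=0\quad\forall z\in(S_h^0)^\sigma.\tag{2}$$
In the schemes $g^n=0$. A general $g^n\in S_h^\sigma$ is needed only in the error analysis.

Eliminating $\eta^n$ with the first equation gives
$$\mathcal R^n(z)=\tau^{-1}b_\tau(U^n,z)+\mathcal H^n(z),$$
where $\mathcal H^n$ is known before step $n$. Define

* **Scheme I:** $E=E_\tau$ and $\mathcal P^n(v)=\tau^{-1}b_\tau(Eu^n,Ev)+\mathcal H^n(Ev)$.
* **Scheme II:** $E=E_0$ and $\mathcal P^n(v)=m_s(E\,Du^n-f^n,Ev)$.

The operator $E_0$ acts on each stage separately, by the same map. Hence in both schemes $\mathcal P^n(v)$ equals the Robin form $\tau^{-1}b_\theta(Eu^n,Ev)$ plus known terms.

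For $n\ge0$, perform the following three steps.

1. **Fluid solve.** Find a discretely divergence-free $u^n$ such that, for all discretely divergence-free $v$,
$$m_f(Du^n-f^n,v)+a(u^n,v)+\mathcal P^n(v)=\sum_{j=1}^{2p}(-1)^j\binom{2p}{j}\Lambda^{n-j}(v).$$
2. **Solid solve.** Solve (2) with the Dirichlet condition $U^n=u^n$ on $\Sigma$.
3. **Update.** Store the interface functional
$$\Lambda^n(v)=\mathcal R^n(Ev)-\mathcal P^n(v).\tag{3}$$

Both subproblems are uniquely solvable by coercivity. On quasi-uniform meshes and for fixed $M$, the Robin matrix has $O((1+c\tau/h)^{d-1})$ entries per row in Scheme I, and $O(1)$ entries per row in Scheme II.

The starting values $X^{-2p-2},\dots,X^{-1}\in H^\sigma$ are required to satisfy (2) for $-2p\le n\le-1$. For these indices, $\Lambda^n$ is also defined by (3).

### 2.5 Results

For a sequence $X^n=(U^n,\eta^n)$, put
$$[X]_N=\max_{0\le n\le N}\|X^n\|+\Big(\tau\sum_{n=0}^Na(U^n,U^n)\Big)^{1/2}.$$
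Scheme II, but not Scheme I, needs the following assumption.

**(G)** The solid mesh is quasi-uniform, and $\Sigma\cap\Gamma_s\subset\Gamma_f$.

The inclusion holds, for example, if the whole outer boundary is Dirichlet, or if the solid is clamped away from $\Sigma$.

**Theorem 1 (stability).** *There are $M_0$ and $C_0$, depending only on the time integrator, $d$, $r$ and the shape regularity, such that the following holds for $M\ge M_0$.*

*(a) For all $h,\tau>0$, all $N$ and all physical parameters, Scheme I satisfies*
$$[X]_N\le C_0\Big(\max_{n<0}\|X^n\|+\tau\sum_{n=-2p}^Nm(f^n,f^n)^{1/2}\Big).$$

*(b) Under (G), there is $\tau_0>0$, independent of $h$ and $N$, such that Scheme II satisfies the same bound for all $\tau\le\tau_0$.*

For convergence, assume that $(V_h,Q_h)$ is uniformly inf-sup stable and has approximation order $r$ in $H^1\times L^2$. Taylor–Hood elements are the standard example. Let $\mathcal Y_i$ be the space of triples with norm
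$$\|U\|_{H^{i+1}(\Omega_f)}+\|U\|_{H^{i+1}(\Omega_s)}+\|\eta\|_{H^{i+1}(\Omega_s)}+\|\pi\|_{H^i(\Omega_f)}.$$

**Theorem 2 (convergence).** *Suppose that*
$$(U,\eta,\pi)\in C^{p+1}([0,T];\mathcal Y_0)\cap C^1([0,T];\mathcal Y_r),\qquad f\in C^p([0,T];L^2).$$
*Let $\mathcal E^n=(X(t_i^n))_i-X^n$. In either case of Theorem 1, if $t_\sigma^N\le T$, then*
$$[\mathcal E]_N\le C\max_{n<0}\|\mathcal E^n\|+C(1+T)(\tau^p+h^r).$$
*The constant $C$ is independent of $h$ and $\tau$. It depends on $T$ only through the stated norms of the solution and of $f$.*

As for any multistep method, accurate starting values are needed. For a smooth start from rest, extend the solution by zero to earlier times and use zero starting values. In general, one can take $2p$ monolithic steps from two accurate values.

In the proofs, $C$ and $\beta>0$ have the same dependencies as $C_0$. The symbol $\lesssim$ also allows dependence on the domains, the physical parameters and the other mesh constants, but never on $h$, $\tau$, $M$ or $N$.

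## 3. The lifting is almost orthogonal to the interior

**Lemma 3.** *Let $z\in S_h^\sigma$ have trace $v$. Then*
$$|b_\theta(w,E_\theta v)|\le Ce^{-\beta M}|w|_\theta|z|_\theta\qquad\forall w\in(S_h^0)^\sigma,\tag{4}$$
$$|E_\theta v|_\theta\le C|z|_\theta.\tag{5}$$

*Proof.* We drop the index $\theta$, and write $|\cdot|_K$ for the norm on an element $K$.

*Cut-offs.* Let $0\le\chi\le1$ have Lipschitz constant at most $\sqrt d/\ell$. Write $\chi\diamond x$ for the nodal interpolant of $\chi x$. We claim that
$$|\chi\diamond x|_K\le C|x|_K.\tag{6}$$
Let $\chi_K$ be a value of $\chi$ on $K$, and put $y=\chi\diamond x-\chi_Kx$. Comparison of nodal values gives $\|y\|_{L^2(K)}\le C(h_K/\ell)\|x\|_{L^2(K)}$. The inverse inequality then gives $\|\nabla y\|_{L^2(K)}\le C\ell^{-1}\|x\|_{L^2(K)}$. Since $h_K\le\ell$ and $c\theta\le\ell$, we obtain $|y|_K\le C|x|_K$. This proves (6).

*Local stability.* We have $e_j-\psi_j\diamond z\in S_j$, so $b(e_j,e_j)=b(\psi_j\diamond z,e_j)$. By (6) and the bounded overlap of the hats,
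$$\sum_j|e_j|^2\le C\sum_j|\psi_j\diamond z|^2\le C|z|^2.\tag{7}$$

*Decay.* Fix $j$ and put $d_j(K)=\min_Kd_j$. The function $d_j$ varies by at most $1$ on each element. Define
$$s_i=\sum_{d_j(K)\ge i}|e_j|_K^2,\qquad \chi_i=\min\{1,(d_j-i)_+\}.$$
For $i\ge1$, the function $\chi_i\diamond e_j$ belongs to $S_j$, because $\chi_i\psi_j=0$. It equals $e_j$ on elements with $d_j(K)\ge i+1$, and vanishes on elements with $d_j(K)<i-1$. Thus $b(\chi_i\diamond e_j,e_j)=0$ and (6) give
$$s_{i+1}\le C(s_{i-1}-s_{i+1}).$$
Therefore $s_{i+1}\le\kappa s_{i-1}$ with $\kappa=C/(1+C)<1$, and $s_{M-2}\le C\kappa^{M/2}|e_j|^2$.

*Summation.* For $w\in(S_h^0)^\sigma$ we have $w-\chi_{M-1}\diamond w\in S_j$. Hence $b(w,e_j)=b(\chi_{M-1}\diamond w,e_j)$. Only elements with $M-2\le d_j(K)<M$ contribute to the right side, so
$$|b(w,e_j)|\le C\kappa^{M/4}|e_j|\Big(\sum_{d_j(K)<M}|w|_K^2\Big)^{1/2}.$$
Each element satisfies $d_j(K)<M$ for at most $CM^d$ indices $j$. Cauchy–Schwarz and (7) give
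$$|b(w,Ev)|\le CM^{d/2}\kappa^{M/4}|w||z|,$$
which implies (4).

Finally, write $b(Ev,Ev)=b(Ev-z,Ev)+b(z,Ev)$. By (4), $|Ev|^2\le C(|Ev|+|z|)|z|$. This proves (5). ∎

## 4. The extrapolated remainder is small

By (2), $\mathcal R^n(z)$ depends only on the trace of $z$. Combining the fluid step with (3), we find that both schemes satisfy
$$m(DU^n-f^n,V)+a(U^n,V)+k(\eta^n,V)=\delta^{2p}\Lambda^n(v)\qquad\forall V\in N_h^\sigma.\tag{8}$$

We regard interface functionals as functionals on $N_h^\sigma$. Let $\|\cdot\|_*$ be the norm dual to the norm defined by
$$\|V\|_\tau^2=m(V,V)+\tau a(V,V)+\tau^2k(V,V).$$
Put $F^n=(f^n,g^n)$, measured in the energy norm. Let
$$\mathbf x^n=(X^n,X^{n-1},X^{n-2},\tau F^n),$$
with the product Hilbert norm. Equations (2) say that $\mathbf x^n$ belongs to a closed subspace that does not depend on $n$. On this subspace, $\Lambda^n$ is a fixed linear function of $\mathbf x^n$.

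**Lemma 4.** *Whenever (2) holds,*
$$\tau\|\Lambda^n\|_*\le\varepsilon\|\mathbf x^n\|.\tag{9}$$
*For Scheme I, $\varepsilon=Ce^{-\beta M}$. For Scheme II, under (G) and for $\tau\le1$, $\varepsilon=Ce^{-\beta M}+C'\tau^{1/4}$ with $C'\lesssim1$.*

*Proof for Scheme I.* By (3),
$$\tau\Lambda^n(v)=b_\tau(U^n-Eu^n,Ev).$$
The first argument lies in $(S_h^0)^\sigma$. By Lemma 3, the modulus of this expression is at most $Ce^{-\beta M}|U^n|_\tau|V|_\tau$. Clearly $|V|_\tau\le\|V\|_\tau$. Also $\tau U^n=\tau D\eta^n-\tau g^n$ in the solid, so $|U^n|_\tau\le C\|\mathbf x^n\|$. ∎

*Proof for Scheme II.* Let $V\in N_h^\sigma$, and now put $\ell=h+c\tau$. Write $\|v\|_0,\|v\|_1$ for the $L^2(\Omega_f)$ and $H^1(\Omega_f)$ norms. We first construct $z\in S_h^\sigma$ with trace $v$ and
$$|z|_\tau^2\lesssim\ell\|v\|_0\|v\|_1+\ell^2\|v\|_1^2.\tag{10}$$

Let $\bar v$ be the Stein extension of $v$ to $\mathbb R^d$. This extension is bounded in both $L^2$ and $H^1$. On $\Omega_s$, put
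$$\varphi=\frac{\operatorname{dist}(\cdot,\Gamma_s)}{\operatorname{dist}(\cdot,\Gamma_s)+\operatorname{dist}(\cdot,\Sigma)},\qquad \tilde v=\varphi\bar v .$$
The distance to the intersection of two intersecting polytopes is at most a constant times the sum of the distances to them. For disjoint polytopes, that sum is bounded below. Applying this to pairs of faces and using (G), we get
$$|\nabla\varphi|\lesssim1+\operatorname{dist}(\cdot,\Gamma_f)^{-1}.$$
Since $\bar v$ has zero trace on the faces that form $\Gamma_f$, Hardy's inequality [20] gives $\|\bar v/\operatorname{dist}(\cdot,\Gamma_f)\|_{L^2}\lesssim\|\bar v\|_{H^1}$. Thus $\tilde v=v$ on $\Sigma$, $\tilde v=0$ on $\Gamma_s$, and $\|\tilde v\|_{H^i(\Omega_s)}\lesssim\|v\|_i$ for $i=0,1$.

Let $\chi=(1-\operatorname{dist}(\cdot,\Sigma)/\ell)_+$. Let $z$ be the Scott–Zhang interpolant [21] of $\chi\tilde v$, chosen to preserve its discrete boundary values on $\Sigma\cup\Gamma_s$. Stability of the interpolant gives
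$$|z|_\tau^2\lesssim\|\chi\tilde v\|_{L^2}^2+\ell^2\|\nabla(\chi\tilde v)\|_{L^2}^2\lesssim\int_{\Omega_s\cap\{\operatorname{dist}(\cdot,\Sigma)<\ell\}}|\tilde v|^2+\ell^2\|\nabla\tilde v\|_{L^2}^2.$$
In a Lipschitz domain, the integral of $|w|$ over a boundary strip of width $\ell$ is $\lesssim\ell\|w\|_{W^{1,1}}$. Taking $w=|\tilde v|^2$ proves (10).

Korn's second inequality gives $\|v\|_0^2+\tau\|v\|_1^2\lesssim\|V\|_\tau^2$. Hence
$$\tau\|v\|_0\|v\|_1+\tau^2\|v\|_1^2\lesssim\tau^{1/2}\|V\|_\tau^2.\tag{11}$$

*Case $h\le c\tau$.* By (10) and (11), $|z|_\tau\lesssim\tau^{1/4}\|V\|_\tau$. We may evaluate the residual on $z$ instead of $Ev$:
$$\tau\Lambda^n(v)=\tau\mathcal R^n(z)-m_s(E\,\tau Du^n-\tau f^n,Ev).$$
The first term is bounded by $C\|\mathbf x^n\||z|_\tau$. By (5), so is the second.

*Case $h>c\tau$.* Write
$$\tau\Lambda^n(v)=m_s(\tau DU^n-E\,\tau Du^n,Ev)+\tau k(\eta^n,Ev).$$
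Since $m_s(w,\cdot)=b_0(G_0^{-1}w,\cdot)$, Lemma 3 bounds the first term by $Ce^{-\beta M}\|\mathbf x^n\|\|V\|_\tau$. The inverse inequality and (5) give
$$|\tau k(\eta^n,Ev)|\lesssim\|\mathbf x^n\|\,(c\tau/h)\,|z|_0 .$$
Here $\ell\le2h$ and $c\tau/h<1$. Therefore (10) and (11) yield $(c\tau/h)^2|z|_0^2\lesssim\tau^{1/2}\|V\|_\tau^2$. ∎

## 5. Numerical dissipation controls $p$ differences

Define rational matrix functions $Q_n(z)$ by
$$Q(\zeta,z)=\sum_{n\ge0}Q_n(z)\zeta^n=(1+z)(G_0+G_1\zeta+G_2\zeta^2+z)^{-1},$$
and put $Q_n=0$ for $n<0$. Convolutions are causal, and sequence norms are taken over $0\le n\le N$.

**Lemma 5.** *Let $B$ be an operator on a finite-dimensional Hilbert space with $\operatorname{Re}(Bx,x)\ge0$ for all $x$. Put $\mathsf Q_n=Q_n(B)$. Then*
$$\|\mathsf Q*R\|_{\ell^\infty}+\|\delta^p\mathsf Q*R\|_{\ell^2}\le C\|R\|_{\ell^1},\tag{12}$$
$$\|\delta^p\mathsf Q*R\|_{\ell^\infty}+\|\delta^{2p}\mathsf Q*R\|_{\ell^2}\le C\|R\|_{\ell^2}.\tag{13}$$
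*The constant depends only on the time integrator.*

*Proof.* We first show that, for each $z$ with $\operatorname{Re}z\ge0$, there are a scalar $\omega$ and matrices $T_j$ with
$$Q(\zeta,z)=\frac{\sum_{j\ge0}T_j\zeta^j}{1-\omega\zeta},\qquad \sum_j\|T_j\|\le C,\qquad |1-\omega|^{2p}\le C(1-|\omega|^2).\tag{14}$$

*BDF2.* We use the identity
$$2\operatorname{Re}(3x_0-4x_1+x_2,x_0)=|x_0|^2+|2x_0-x_1|^2-|x_1|^2-|2x_1-x_2|^2+|x_0-2x_1+x_2|^2.\tag{15}$$
Factor
$$\tfrac32+z-2\zeta+\tfrac12\zeta^2=(\tfrac32+z)(1-\omega\zeta)(1-\omega'\zeta),\qquad|\omega'|\le|\omega|.$$
Since $|\omega\omega'|=|3+2z|^{-1}$, we have $|\omega'|\le3^{-1/2}$. This gives the bound on the $T_j$. Next, $3\omega^2-4\omega+1=-2z\omega^2$. Applying (15) to $(\omega^2,\omega,1)$ gives
$$|1-\omega|^4\le(1-|\omega|^2)(|\omega|^2+|2\omega-1|^2).$$
Thus $|\omega|\le1$, and (14) follows.

*Radau IIA.* Put $J=(I+zA)^{-1}$ and $\omega=e_\sigma^TJ\mathbf 1$. We use the following classical facts [18, §§IV.4–5]. The matrix $A$ is invertible. The function $\omega$ is the Padé approximant of $e^{-z}$ with numerator degree $p-1$ and denominator degree $p$. Its denominator $\det(I+zA)$ has no zero in $\operatorname{Re}z\ge0$.

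In particular, $(1+z)J$ and $\omega$ are bounded on this half-plane. The Sherman–Morrison formula gives
$$Q(\zeta,z)=(1+z)\,\frac{J+\zeta(J\mathbf 1e_\sigma^TJ-\omega J)}{1-\omega\zeta}\,A,$$
which proves the bound on the $T_j$.

For real $y$, the expression $|\det(I+iyA)|^2(1-|\omega(iy)|^2)$ is a polynomial of degree $2p$ with positive leading coefficient. It is $O(y^{2p})$ at zero, because $\omega(z)=e^{-z}+O(z^{2p})$. It is therefore a positive multiple of $y^{2p}$. Consequently,
$$1-|\omega(iy)|^2\ge C^{-1}\min(1,y^{2p}),\qquad|1-\omega(iy)|\le C\min(1,|y|).$$
After enlarging $C$, we have $|\omega|^2+C^{-1}|1-\omega|^{2p}\le1$ on the imaginary axis. The left side is subharmonic in the half-plane and continuous at infinity. The maximum principle completes the proof of (14).

*Bounds for scalar $z$.* Let $\gamma_n=\omega^n$ for $n\ge0$, and $\gamma_n=0$ otherwise. Then $|\delta^j\gamma_n|\le2^j$ for all $n$, and $\delta^j\gamma_n=\omega^{n-j}(\omega-1)^j$ for $n\ge j$. We sum the geometric series using (14); if $|\omega|=1$, then $\omega=1$ and the tails vanish. Convolving with $(T_j)$ gives
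$$\sup_n\|Q_n(z)\|+\sum_n\|\delta^pQ_n(z)\|^2+\sum_n\|\delta^{2p}Q_n(z)\|\le C.\tag{16}$$

*Passage to operators.* The matrix-valued von Neumann inequality [19] states that
$$\|W(B)\|\le\sup_{\operatorname{Re}z\ge0}\|W(z)\|$$
for every rational matrix function $W$ bounded on that half-plane. We complexify the space and apply this to four choices of $W$:

- each $Q_n$;
- the block column $(\delta^pQ_n)_{0\le n\le N}$;
- the block row with the same entries;
- the block Toeplitz matrix $(\delta^{2p}Q_{n-j})_{0\le n,j\le N}$.

By (16), all four have norm at most $C$. The first two give (12) by the triangle inequality. The last two give (13). ∎

## 6. Proof of Theorem 1

We include an additional forcing $\Phi^n$ for later use.

**Proposition 6.** *There is $\varepsilon_0\in(0,1]$, depending only on the time integrator, with the following property. Suppose that (9) holds with $\varepsilon\le\varepsilon_0$. Let $X^n\in H^\sigma$ satisfy (2) and (3) for $-2p\le n\le N$. For $0\le n\le N$, let it satisfy (8) with right-hand side $\delta^{2p}\Lambda^n+\Phi^n$. Then*
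$$[X]_N\le C\mathcal D,\qquad\mathcal D=\max_{n<0}\|X^n\|+\tau\sum_{n=-2p}^N\|F^n\|+\tau\sum_{n=0}^N\|\Phi^n\|_* .$$

*Proof.* **Step 1: operator form.** Define $B$ on $H$ by
$$(B(U,\eta),(V,\xi))=\tau\,[a(U,V)+k(\eta,V)-k(U,\xi)].$$
Then $(BX,X)\ge0$. For a functional $\phi$ on $N_h^\sigma$, let $y$ be its Riesz representative for $\|\cdot\|_\tau$, and put $\mathcal J\phi=(y,\tau y|_{\Omega_s})$. Direct substitution gives
$$((I+B)\mathcal J\phi,(V,\xi))=\phi(V),\qquad\|\mathcal J\phi\|\le\|\phi\|_* .$$
Let $\Pi$ be the energy-orthogonal projection onto $H^\sigma$. The equations become
$$\tau DX^n+BX^n=\tau\Pi F^n+(I+B)\mathcal J(\tau\delta^{2p}\Lambda^n+\tau\Phi^n).\tag{17}$$

Extend the map $\mathbf x^n\mapsto\tau\Lambda^n$ to all tuples by composing it with the orthogonal projection onto the subspace defined by (2). Its norm remains at most $\varepsilon$.

Let $X_+^n=X^n$ for $n\ge0$, and $X_+^n=0$ otherwise. There are then fixed operators $L_0,L_1,L_2$, each of norm at most $\varepsilon$, such that
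$$\tau\Lambda^n=(L*X_+)^n+\lambda^n,\qquad\sum_{n=-2p}^N\|\lambda^n\|_*\le C\mathcal D.\tag{18}$$
Here $\lambda^n$ collects the contributions of $F^n$ and the starting values. Define
$$R^n=(I+B)^{-1}\Big(\tau\Pi F^n-\sum_{n<j\le2}G_jX^{n-j}\Big)+\mathcal J(\delta^{2p}\lambda^n+\tau\Phi^n).$$
Since $\|(I+B)^{-1}\|\le1$, we have $\|R\|_{\ell^1}\le C\mathcal D$. Solving (17), and using that differences commute with convolutions, we obtain
$$X_+=\mathsf Q*R+(\delta^p\mathsf Q)*(\mathcal JL)*(\delta^pX_+).\tag{19}$$

**Step 2: the energy.** Apply $\delta^p$ to (19). Lemma 5 gives
$$\|\delta^pX_+\|_{\ell^2}\le C\mathcal D+C\varepsilon\|\delta^pX_+\|_{\ell^2}.$$
Choose $\varepsilon_0$ so that $C\varepsilon_0\le\frac12$, and absorb the last term. Using (19) and Lemma 5 once more, we conclude that
$$\|\delta^pX_+\|_{\ell^2}+\|X_+\|_{\ell^\infty}\le C\mathcal D.\tag{20}$$

**Step 3: the viscous term.** Put $\mathcal A^2=\tau\sum_{n=0}^Na(U^n,U^n)$. Let $w_i>0$ be the Radau weights, or $w_1=1$ for BDF2. Algebraic stability of Radau IIA [18, §IV.12] gives
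$$2\sum_iw_i\big((\tau DX^n)_i,X_i^n\big)\ge\|X_\sigma^n\|^2-\|X_\sigma^{n-1}\|^2 .$$
For BDF2, (15) gives the corresponding telescoping inequality.

Let $W=P^{-1}\operatorname{diag}(w_i)$. Test (17) with $WX^n$ and sum over $n$. By (20) and the first equation in (2), $\|U^n\|_\tau\le C(\mathcal D+\mathcal A)$. Hence
$$\mathcal A^2\le C\mathcal D(\mathcal D+\mathcal A)+C|\mathcal S|,\qquad \mathcal S=\sum_{n=0}^N\tau\,\delta^{2p}\Lambda^n(WU^n).$$
Let $\tilde U^n=U^n$ for $0\le n\le N$, and $\tilde U^n=0$ otherwise. Summing by parts $p$ times gives
$$\mathcal S=(-1)^p\sum_{n=-p}^N\tau\,\delta^p\Lambda^n(W\delta^p\tilde U^{n+p}).$$
By (18) and (20), $\sum_{n=-p}^N\|\tau\delta^p\Lambda^n\|_*^2\le C\mathcal D^2$. We claim also that
$$\sum_n\|\delta^p\tilde U^n\|_\tau^2\le C(\mathcal D^2+\mathcal A^2).$$
The viscous part is at most $C\mathcal A^2$. For $n\le N$, the mass part is bounded by (20). So is the elastic part, because in the solid $\tau\tilde U$ differs from $G*\eta_+$ by a sequence whose $\ell^1$ energy norm is at most $C\mathcal D$. The mass and elastic parts of the remaining $p$ terms are bounded using the $\ell^\infty$ estimate in (20). This proves the claim.

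It follows that $|\mathcal S|\le C\mathcal D(\mathcal D+\mathcal A)$, and therefore $\mathcal A\le C\mathcal D$. ∎

To prove Theorem 1, choose $M_0$ so that $Ce^{-\beta M_0}\le\varepsilon_0/2$ in Lemma 4. For Scheme II, also choose $\tau_0\le1$ with $C'\tau_0^{1/4}\le\varepsilon_0/2$. Then apply Proposition 6 with $g=0$ and $\Phi=0$. ∎

## 7. Proof of Theorem 2

In this section, $\lesssim$ may also depend on the norms listed in Theorem 2.

Let $R_h$ be the $k$-orthogonal projection onto $S_h$. Define $\hat X(t)=(\hat U,\hat\eta)\in H$ by
$$(m+a+k)(\hat U-U,V)=-(\pi,\operatorname{div}V)_{\Omega_f}\quad\forall V\in N_h,\qquad\hat\eta=\hat U+R_h(\eta-U).$$
The form $m+a+k$ is coercive on $\mathcal V$ by Korn's inequality. Thus $\hat U$ is an ordinary Stokes projection.

Put $\varrho=\hat U-U$. The projections commute with time derivatives, so their standard stability and approximation estimates give
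$$\|\varrho\|_{H^1}+\|\varrho_t\|_{H^1}+\|\hat X-X\|\lesssim h^r,\qquad\|\partial_t^{p+1}\hat X\|\lesssim1.\tag{21}$$

For $V\in N_h$ we have $k(\hat\eta-\eta,V)=k(\varrho,V)$. Together with (1) and $\eta_t=U$, this yields
$$m(\hat U_t,V)+a(\hat U,V)+k(\hat\eta,V)=m(f+\varrho_t-\varrho,V),\qquad\hat\eta_t-\hat U=R_h(\varrho_t-\varrho).$$
Let $\hat X^n=(\hat X(t_i^n))_i$. This sequence satisfies (2), and satisfies (8) with zero right-hand side, for the data $F^n+\tilde F^n$. Here $F^n=(f^n,0)$ and
$$\tilde F^n=D\hat X^n-(\hat X_t)^n+\big(\varrho_t-\varrho,\ R_h(\varrho_t-\varrho)\big)^n .$$
Since $D$ is exact on polynomials of degree $p$, Taylor's formula and (21) give
$$\|\tilde F^n\|\lesssim\tau^p+h^r.\tag{22}$$

Define $\hat{\mathbf x}^n$ and $\hat\Lambda^n$ from $\hat X$ and these data. By linearity, $\hat X^n-X^n$ satisfies the hypotheses of Proposition 6, with data $\tilde F^n$, remainder $\hat\Lambda^n-\Lambda^n$, and
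$$\Phi^n=-\delta^{2p}\hat\Lambda^n .$$

The tuple $\delta^{2p}\hat{\mathbf x}^n$ lies in the subspace defined by (2). Therefore (9) gives $\tau\|\Phi^n\|_*\le\|\delta^{2p}\hat{\mathbf x}^n\|$. Since $2p\ge p+1$, its components satisfy
$$\|\delta^{2p}\hat X^{n-j}\|\lesssim\tau^{p+1}\quad(j=0,1,2),$$
$$\tau\|\delta^{2p}F^n\|\lesssim\tau^{p+1},\qquad\tau\|\delta^{2p}\tilde F^n\|\lesssim\tau(\tau^p+h^r).$$
The last bound uses only (22). Thus $\|\Phi^n\|_*\lesssim\tau^p+h^r$.

There are at most $T/\tau$ steps, so Proposition 6 gives
$$[\hat X-X]_N\lesssim\max_{n<0}\|\hat X^n-X^n\|+T(\tau^p+h^r).$$
The triangle inequality and (21) complete the proof. ∎

## 8. Scope

The results concern the linear fixed-domain model, which is also the setting of the error analyses in [2–5], with a constant time step. The spatial estimate is in the energy norm; we do not address the higher $L^2$ rate obtained in [4].

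The Robin coefficient is a local precomputed matrix rather than a scalar. In Scheme I, its stencil grows with $c\tau/h$. Scheme II avoids this growth, but its threshold $\tau_0$ depends on the physical parameters and may be small for a stiff solid and a weakly viscous fluid. We have not optimized $M_0$, and we report no numerical experiments.

## References

1. E. Burman, R. Durst, M. A. Fernández, J. Guzmán, *Loosely coupled, non-iterative time-splitting scheme based on Robin–Robin coupling: unified analysis for parabolic/parabolic and parabolic/hyperbolic problems*, J. Numer. Math. 31 (2023); arXiv:2110.08181.
2. E. Burman, R. Durst, M. A. Fernández, J. Guzmán, *Fully discrete loosely coupled Robin–Robin scheme for incompressible fluid–structure interaction: stability and error analysis*, arXiv:2007.03846.
3. E. Burman, R. Durst, M. A. Fernández, J. Guzmán, O. Ruz, *Robin–Robin loose coupling for incompressible fluid–structure interaction: non-linear setting and nearly-optimal error analysis*, preprint version 2023.
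4. S. Guo, T. Richter, *A concurrent loosely coupled scheme for fluid–structure interaction with unconditional stability and optimal temporal and $L^2$ convergence*, arXiv:2612.01683.
5. W. He, T. Wick, X. Yue, H. Zheng, *Optimal error estimates for a Robin–Robin partitioned method with an auxiliary interface variable in fluid–structure interaction*, arXiv:2612.16745.
6. M. Bukač, A. Seboldt, C. Trenchea, *Refactorization of Cauchy's method: a second-order partitioned method for fluid–thick structure interaction problems*, J. Math. Fluid Mech. 23 (2021).
7. J. W. Banks, W. D. Henshaw, D. W. Schwendeman, *An analysis of a new stable partitioned algorithm for FSI problems. Part I*, J. Comput. Phys. 269 (2014).
8. E. Burman, R. Durst, M. A. Fernández, J. Guzmán, S. Liu, *A second-order correction method for loosely coupled discretizations applied to parabolic–parabolic interface problems*, arXiv:2404.01599.
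9. Y. Wang, J. Lee, S. Čanić, *Second order explicit splitting scheme for fluid–poroelastic structure interaction problems*, arXiv:2606.19811.
10. Y. Wang, J. Lee, *A second-order parallel Neumann–Robin splitting for the Stokes–Biot system with a linear time-step restriction*, arXiv:2611.13303.
11. W. He, T. Wick, X. Yue, J. Zhang, H. Zheng, *An unconditionally stable second-order Robin partitioned method for fluid–poroelastic structure interaction*, arXiv:2609.25350.
12. A. Målqvist, D. Peterseim, *Localization of elliptic multiscale problems*, Math. Comp. 83 (2014).
13. H. Blum, S. Lisky, R. Rannacher, *A domain splitting algorithm for parabolic problems*, Computing 49 (1992).
14. D. Gallistl, R. Maier, *Localized implicit time stepping for the wave equation*, arXiv:2306.17056.
15. T. Buchholz, R. Maier, *Domain splitting with localized implicit prediction for wave equations*, arXiv:2609.13822.
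16. J. H. Bramble, J. E. Pasciak, P. H. Sammon, V. Thomée, *Incomplete iterations in multistep backward difference methods for parabolic problems with smooth and nonsmooth data*, Math. Comp. 52 (1989).
17. M. A. Fernández, J. Mullaert, M. Vidrascu, *Generalized Robin–Neumann explicit coupling schemes for incompressible fluid–structure interaction: stability analysis and numerics*, Internat. J. Numer. Methods Engrg. 101 (2015).
18. E. Hairer, G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.
19. O. Nevanlinna, *Matrix valued versions of a result of von Neumann with an application to time discretization*, J. Comput. Appl. Math. 12–13 (1985).
20. J. L. Lewis, *Uniformly fat sets*, Trans. Amer. Math. Soc. 308 (1988).
21. L. R. Scott, S. Zhang, *Finite element interpolation of nonsmooth functions satisfying boundary conditions*, Math. Comp. 54 (1990).
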